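\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\htau}{h_{\mathfrak t}}
\newcommand{\eps}{\varepsilon}

\title{The Two-Point Function of the 2D Discrete Gaussian Model\\ beyond Small Charges and High Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the moment generating function $\langle e^{\beta^{-1/2}z(\sigma_0-\sigma_y)}\rangle$ of the two-dimensional Discrete Gaussian model as $|y|\to\infty$. Park found its asymptotics, with a power-law error, for large $\beta$ and $z$ in a small disc. We extend them to an infinite horizontal strip whose half-width is $(\frac12-o(1))\beta^{1/2}$ as $\beta\to\infty$. No strip of half-width greater than $\frac12\beta^{1/2}$ is possible. In particular, the fractional charge correlation follows an exact power law for each charge below $\frac12$, once $\beta$ is large. For real $z$ we also determine the growth exponent at every temperature. This gives the central and local limit theorems for $\sigma_0-\sigma_y$ in the whole delocalised phase, including the transition point.
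\end{abstract}

\section{Introduction}

On a finite connected graph $D$, the Discrete Gaussian (DG) model at temperature $\beta>0$ is the probability measure on $\sigma\in(2\pi\Z)^D$, taken modulo constants, with weight
\begin{equation}
\exp\Big(-\frac1{2\beta}\sum_{e\in E(D)}(\nabla_e\sigma)^2\Big).
\end{equation}
We write $\langle\cdot\rangle_D$ for its expectation. We write $\langle\cdot\rangle$ and $\P$ for the gradient measure on $\Z^2$ obtained as the limit along growing tori (see Section~\ref{sec:infinite}). For $y\in\Z^2\setminus\{0\}$ and $z\in\C$, set
\begin{equation}
X_y=\beta^{-1/2}(\sigma_0-\sigma_y),\qquad M_y(z)=\langle e^{zX_y}\rangle .
\end{equation}

Fr\"ohlich and Spencer \cite{FS} proved that the model is delocalised for large $\beta$. Lammers \cite{La} showed that the variance grows at least logarithmically in the whole delocalised phase, and that this phase contains the transition point. Convergence to the Gaussian free field was proved for large $\beta$ by Bauerschmidt, Park and Rodriguez \cite{BPR1,BPR2}. A recent preprint of OpenAI \cite{OAI} proves it on tori throughout the delocalised phase. These scaling limits describe smooth averages of the field. They do not determine the behaviour of $X_y$, which receives contributions from all scales between $1$ and $|y|$.

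The most precise result on $X_y$ that we know of is the following. Park and Wu \cite{PW} have since treated a different observable, the line defect dual to the Villain spin correlation.

\begin{thmA}[Park {\cite[Theorem~1.1]{Pa}}]
There are $\beta_0,\htau,\alpha>0$ such that, for $\beta\ge\beta_0$ and $|z|<\htau$,
\[
\log M_y(z)=\frac{z^2\log|y|}{2\pi(1+s_0^c(\beta))}+f_\beta(z,y).
\]
Here $s_0^c(\beta)$ is exponentially small in $\beta$, the functions $f_\beta(\cdot,y)$ are analytic and bounded uniformly in $y$, and $\sup_{|z|<\htau}|f_\beta(z,y)-f_\beta(z,\infty)|=O_\beta(|y|^{-\alpha})$ for some function $f_\beta(\cdot,\infty)$.
\end{thmA}

The exponent $\alpha$ can be taken independent of $\beta$: in \cite[Sections~6.1 and~8.1]{Pa} it is fixed by the contraction constant of one renormalisation group step, which does not deteriorate as $\beta$ grows. We use this uniformity once, in \eqref{eq:three}. Park also allows $z$ within distance $\htau$ of an interval $[-R,R]$, but then $\beta_0$ depends on $R$.

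In this paper we enlarge both the range of $z$ and the range of $\beta$.

\subsection{Results}

\paragraph{Infinite volume function.}
Let $Q_n=\{1,\dots,n\}^2$, with free boundary. Let $a_n$ be the variance under $\langle\cdot\rangle_{Q_n}$ of the difference between the averages of $\beta^{-1/2}\sigma$ over the right and the left side. The limit
\begin{equation}
a=a(\beta)=\lim_{n\to\infty}a_n\in[0,1]
\end{equation}
exists; see \cite{OAI} or Section~\ref{sec:waves}.

\begin{theorem}\label{thm:strip}
Let $\beta\ge\beta_0$. Then $a=(1+s_0^c(\beta))^{-1}$. There are a number $h(\beta)\ge\htau$, with
\[
h(\beta)\ge\big(\tfrac12-\beta^{-1/3}\big)\beta^{1/2}\quad\text{for all sufficiently large }\beta,
\]
and an analytic function $H_\beta$ on the strip $\mathcal S=\{z\in\C:|\operatorname{Im}z|<h(\beta)\}$ with the following property. For every compact $K\subset\mathcal S$ there is $\alpha_K>0$ such that, uniformly in $z\in K$,
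\begin{equation}\label{eq:main}
M_y(z)=|y|^{az^2/2\pi}\Big(H_\beta(z)+O_{\beta,K}(|y|^{-\alpha_K})\Big).
\end{equation}
The function $H_\beta$ equals $e^{f_\beta(\cdot,\infty)}$ on $\{|z|<\htau\}$ and is strictly positive on $\R$ and on $\mathcal S\cap i\R$. The expansion \eqref{eq:main} fails on every strip of half-width greater than $\frac12\beta^{1/2}$.
\end{theorem}

Thus a single $\beta_0$ serves for all real parts, and the admissible imaginary part grows from a constant to its asymptotically optimal size. Where $H_\beta\ne0$, in particular near both axes, one may take logarithms and obtain the form of Theorem~A.

Our second theorem has no restriction on the temperature, and its proof does not use the renormalisation group.

\begin{theorem}\label{thm:all}
For all $\beta>0$ and $\eps>0$ there is $C$ such that, for all $t\in\R$ and $y\ne0$,
\begin{equation}
\Big|\log M_y(t)-\frac{at^2}{2\pi}\log|y|\Big|\le\eps t^2\log|y|+C(t^2+t^4).
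\end{equation}
Moreover, $a>0$ whenever the model is delocalised, that is, whenever $\Var\sigma_0$ is unbounded over boxes with zero boundary condition.
\end{theorem}

\paragraph{Implications.}
Put $v_y=\frac a\pi\log|y|$.

\begin{corollary}[Central and local limit theorems]\label{cor:clt}
Suppose the model is delocalised. As $|y|\to\infty$, the variable $X_y/\sqrt{v_y}$ converges to a standard Gaussian, together with its Laplace transform. Uniformly in $x\in2\pi\beta^{-1/2}\Z$,
\begin{equation}\label{eq:lclt}
\P(X_y=x)=\sqrt{\frac{2\pi}{\beta v_y}}\,\Big(e^{-x^2/2v_y}+o(1)\Big).
\end{equation}
If $\beta\ge\beta_0$, then for each $R>0$, uniformly in such $x$ with $|x|\le Rv_y$,
\begin{equation}\label{eq:ld}
\P(X_y=x)=(1+o(1))\,H_\beta(x/v_y)\sqrt{\frac{2\pi}{\beta v_y}}\;e^{-x^2/2v_y}.
\end{equation}
\end{corollary}

For continuous fields with uniformly convex interaction, results of this kind are due to Conlon and Spencer \cite{CS} and to Wu \cite{Wu}. Taking $z=i\eta\beta^{1/2}$ in Theorem~\ref{thm:strip} gives the next statement.

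\begin{corollary}[Cosine correlation]\label{cor:cos}
For sufficiently large $\beta$ and $|\eta|<\frac12-\beta^{-1/3}$, there are $C(\beta,\eta)>0$ and $\alpha'>0$ such that
\[
\big\langle\cos\eta(\sigma_0-\sigma_y)\big\rangle=C(\beta,\eta)\,|y|^{-a\beta\eta^2/2\pi}\big(1+O(|y|^{-\alpha'})\big).
\]
\end{corollary}

The left side is even and $1$-periodic in $\eta$. So the corollary covers every charge outside $\frac12+\Z$, for $\beta$ large enough. Theorem~A covers $|\eta|<\htau\beta^{-1/2}$. Polynomial bounds with unequal exponents go back to \cite{FS}. For the Coulomb gas at small activity, Falco \cite{Fa} computed the correlation on the critical line.

\subsection{Remarks and conjectures}

\paragraph{The transition point.}
The quantity $\beta a(\beta)$ is the free-box coefficient of \cite{OAI}, where it is shown to equal $8\pi$ at the transition. Combined with Theorem~\ref{thm:all}, this gives $\Var(\sigma_0-\sigma_y)\sim8\log|y|$ there. Our proofs do not depend on \cite{OAI}.

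\paragraph{What is not proved.}
We expect $h(\beta)=\frac12\beta^{1/2}$, but our argument leaves out the charges within $\beta^{-1/3}$ of $\frac12$. For $\beta<\beta_0$ we obtain only the exponent, and only for real $z$.

\subsection{Method}

The inequality $|M_y(t+ib)|\le M_y(t)M_y(ib)$ reduces upper bounds in the strip to upper bounds on the two axes. These bounds may lose a small power of $|y|$, because the two-constants theorem propagates the power-law convergence of Theorem~A and absorbs the loss.

On the real axis we cut the lattice into free boxes, which gives an upper bound with coefficient $a$. The coefficient and the cutting argument appear in \cite{OAI}, as does the use of axis and diagonal reflections to prove a matching lower bound in a macroscopic box. We need the lower bound in infinite volume, and we obtain it from a concavity property of the spectral density.

On the imaginary axis we pass to the dual Coulomb gas. The Fr\"ohlich--Spencer expansion has constants that are far from sharp. We use it only to show that the smoothed charges enclosed by thin annuli are close to integers. The threshold $\frac12$ then comes from Gaussian domination.

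\subsection{Notations}

We write $\varphi=\beta^{-1/2}\sigma$ and orient edges in the positive coordinate directions. For a function $g$ on edges, $\|g\|$ is its $\ell^2$ norm, and
\[
X(g)=\sum_eg_e\nabla_e\varphi,\qquad V_D(g)=\langle|X(g)|^2\rangle_D .
\]
In $V_D(g)$ the sum is restricted to the edges of $D$. Subsets of $\Z^2$ carry the induced graph, and $\partial D$ is the set of edges leaving $D$. We set $\lambda_j=2-2\cos p_j$, $\lambda(p)=\lambda_1+\lambda_2$ and $f_y=\delta_0-\delta_y$. We use standard estimates on the potential kernel \cite{LL}, including
\begin{equation}\label{eq:green}
(f_y,(-\Delta)^{-1}f_y)=\int_{(-\pi,\pi]^2}\frac{|1-e^{ip\cdot y}|^2}{\lambda(p)}\frac{dp}{(2\pi)^2}=\frac1\pi\log|y|+O(1).
\end{equation}

\section{Correlation inequalities}

\subsection{Gaussian measures on lattices}

Let $\mathcal L$ be a full-rank lattice in a Euclidean space, and let $Q$ be positive definite. Let $x\in\mathcal L$ have weight $e^{-(x,Qx)/2}$, and put $m(v)=\E e^{(v,x)}$.

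\begin{lemma}\label{lem:ineq}
For real vectors $u,v$ the following hold.
\begin{itemize}
\item[(a)] $\frac12\Var(v,x)\le\log m(v)\le\frac12(v,Q^{-1}v)$, and $m(iv)\ge e^{-\frac12\Var(v,x)}$.
\item[(b)] $m(v)$ and $\Var(v,x)$ are non-increasing in $Q$.
\item[(c)] $|m(u+iv)|\le m(u)\,m(iv)$.
\end{itemize}
\end{lemma}

Parts (a) and (b) are known; see Regev and Stephens-Davidowitz \cite{RSD} and also \cite{AHPS}. Part (c) is an analogue of the inequality of Messager, Miracle-Sol\'e and Pfister \cite{MMP} for rotators. All three follow from Ginibre's duplication \cite{Gi}.

\begin{proof}
Let $x'$ be an independent copy of $x$, and set $w=x+x'$, $w'=x-x'$. These lie in the same class of $\mathcal L/2\mathcal L$. Given this class, they are independent and identically distributed. Hence, for real $g$,
\begin{equation}\label{eq:dup}
\E[g(w)g(w')]\ge(\E g(w))^2\ge0 .
\end{equation}

Taking $g=\cosh(v,\cdot)$ and $g=\cos(v,\cdot)$ gives $m(2v)\ge m(v)^4$ and $m(2iv)\ge m(iv)^4$. Iterate from $2^{-k}v$ and let $k\to\infty$ to get the lower bounds in (a). For the upper bound, complete the square. By Poisson summation, a shifted Gaussian sum is at most the centred one.

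For (b), the derivative of $m(v)$ along $Q+s\,u\otimes u$ is $-\frac12\operatorname{Cov}(\cosh(v,x),(u,x)^2)$. This covariance equals $\E[g(w)g(w')]$ with $g(w)=(u,w)\sinh\frac12(v,w)$, so it is non-negative. Expanding at $v=0$ gives the claim for the variance.

For (c), let $\theta\in\R$ and $g(w)=e^{(u,w)/2}\sin\frac12((v,w)+\theta)$. Then
\[
m(u)m(iv)-\operatorname{Re}\big(e^{i\theta}m(u+iv)\big)
=\E\,e^{(u,x)}\big[\cos(v,x')-\cos((v,x)+\theta)\big]=2\,\E[g(w)g(w')]\ge0 .\qedhere
\]
\end{proof}

\subsection{Cutting and the infinite volume measure}\label{sec:infinite}

For real $g$, Lemma~\ref{lem:ineq}(a) gives
\begin{equation}\label{eq:dom}
\log\langle e^{X(g)}\rangle_D\le\tfrac12\|g\|^2,\qquad V_D(g)\le\|g\|^2 .
\end{equation}
Suppose $g$ is supported on the edges of vertex-disjoint connected subgraphs $D_1,\dots,D_k$ of $D$. Delete all other edges, except for a minimal set that keeps the graph connected. The edges kept are bridges, so the gradients on the $D_i$ become independent. By Lemma~\ref{lem:ineq}(b),
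\begin{equation}\label{eq:cut}
\langle e^{X(g)}\rangle_D\le\prod_i\langle e^{X(g)}\rangle_{D_i},\qquad V_D(g)\le\sum_iV_{D_i}(g).
\end{equation}
The bounds on $V_D$ also hold for complex $g$, since $V_D(g)=V_D(\operatorname{Re}g)+V_D(\operatorname{Im}g)$.

By \eqref{eq:dom} and \eqref{eq:cut}, the free measures $\langle\cdot\rangle_D$ converge, together with their Laplace transforms, as $D\uparrow\Z^2$. The limit does not depend on the exhaustion. This limit, and any limit point of the torus measures, is a translation invariant gradient Gibbs measure satisfying \eqref{eq:dom}. So the average gradient over a large box tends to $0$ in $L^2$, and almost every ergodic component has slope zero and finite energy. By Sheffield's variational principle and uniqueness theorem in dimension two \cite{Sh}, there is exactly one ergodic gradient Gibbs measure with these properties.

Hence all these limits equal $\langle\cdot\rangle$. In particular, Lemma~\ref{lem:ineq}(a) and (c), \eqref{eq:dom} and \eqref{eq:cut} hold on $\Z^2$.

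\section{Overview of the proof}

The main theorems follow from three estimates, which are proved in Sections~\ref{sec:spectral}--\ref{sec:charge}.

\begin{proposition}\label{prop:var}
For every $\beta>0$, $\Var X_y=(a+o(1))\frac1\pi\log|y|$ as $|y|\to\infty$.
\end{proposition}

\begin{proposition}\label{prop:real}
For all $\beta,\eps>0$ there is $C$ such that, for all real $t$ and $y\neq0$,
\[
\log M_y(t)\le\frac{(a+\eps)t^2}{2\pi}\log|y|+C(t^2+t^4).
\]
\end{proposition}

\begin{proposition}\label{prop:imag}
There is $c>0$ such that the following holds for sufficiently large $\beta$. Put $\delta=\frac14\beta^{-1/3}$ and $\eps_\beta=\exp(-c\beta^{1/3})$. Then, for all real $b$ with $|b|\le(\frac12-2\delta)\beta^{1/2}$ and all $y\neq0$,
\[
M_y(ib)\le C_\beta\,|y|^{-b^2/2\pi+\eps_\beta}.
\]
\end{proposition}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
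The upper bound is Proposition~\ref{prop:real}. The lower bound follows from Lemma~\ref{lem:ineq}(a) and Proposition~\ref{prop:var}.

Let $B$ be a box centred at $0$, with side of order $|y|$, that does not contain $y$. Send the couplings of the edges outside $B$ to infinity. By Lemma~\ref{lem:ineq}(b), $\Var X_y$ is at least the variance of $\varphi_0$ with zero boundary condition outside $B$. In the delocalised phase, the latter is at least $c\log|y|$ for large $|y|$, by Lammers' dichotomy theorem \cite{La}. So $a>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strip}]
Comparing Theorem~A with Theorem~\ref{thm:all} at a small real $z\neq0$ gives $a=(1+s_0^c)^{-1}$. Define the entire functions $F_y(z)=|y|^{-az^2/2\pi}M_y(z)$. By Theorem~A,
\begin{equation}\label{eq:seed}
\sup_{|z|<\htau}|F_y(z)-F_{2y}(z)|\le C|y|^{-\alpha}.
\end{equation}
By Lemma~\ref{lem:ineq}(c) and Proposition~\ref{prop:real}, for every $\eps,R>0$,
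\begin{equation}\label{eq:axes}
|F_y(t+ib)|\le F_y(t)F_y(ib)\le C_{\eps,R}\,|y|^{\eps}F_y(ib),\qquad|t|\le R,\ b\in\R .
\end{equation}

\emph{Step 1: boundedness on an imaginary segment.}
Let $\beta$ be large, and set
\[
\rho_0=\htau/2,\qquad\rho_1=(\tfrac12-4\delta)\beta^{1/2},\qquad\rho_2=(\tfrac12-2\delta)\beta^{1/2}.
\]
Since $a\le1$, Proposition~\ref{prop:imag} and \eqref{eq:axes} give $|F_y(z)|\le C|y|^{2\eps_\beta}$ for $|z|\le\rho_2$. Hadamard's three-circles theorem and \eqref{eq:seed} then give
\begin{equation}\label{eq:three}
\sup_{|z|\le\rho_1}|F_y-F_{2y}|\le C|y|^{2\eps_\beta-\alpha\omega},\qquad
\omega=\frac{\log(\rho_2/\rho_1)}{\log(\rho_2/\rho_0)}\ge\frac{\delta}{\log\beta}.
\end{equation}
The exponent is negative for large $\beta$. Therefore $F_{2^ky}$ converges geometrically on this disc as $k\to\infty$. The limit equals $e^{f_\beta(\cdot,\infty)}$ near $0$, so it does not depend on $y$. It follows that $F_y$ is bounded on the disc, uniformly in $y$.

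Put $h(\beta)=\rho_1$ for such $\beta$, and $h(\beta)=\htau$ for the remaining $\beta\ge\beta_0$. In both cases $F_y(ib)$ is bounded uniformly in $y$ and $|b|<h(\beta)$.

\emph{Step 2: the strip.}
Let $K\subset\mathcal S$ be compact. Choose a bounded open rectangle $\Omega\subset\mathcal S$ containing $K$ and the disc $\{|z|\le\rho_0\}$. By Step~1 and \eqref{eq:axes}, $\sup_\Omega|F_y|\le C_\eps|y|^\eps$ for every $\eps>0$. The two-constants theorem and \eqref{eq:seed} give $\omega_K>0$, independent of $\eps$, such that
\[
\sup_K|F_y-F_{2y}|\le C_\eps|y|^{\eps-\alpha\omega_K}.
\]
Take $\eps=\alpha\omega_K/2$ and sum along $y,2y,4y,\dots$. The limit $H_\beta$ is analytic on $\mathcal S$ and, as before, does not depend on $y$. This proves \eqref{eq:main}.

\emph{Step 3: positivity and optimality.}
Differentiating Theorem~A twice at $z=0$ gives $\Var X_y=v_y+O(1)$. By Lemma~\ref{lem:ineq}(a), $F_y(z)\ge e^{-C|z|^2}$ for all $z\in\R\cup i\R$. This gives the positivity of $H_\beta$. Finally, $M_y(ib)=M_y(i(\beta^{1/2}-b))$. Applying the same lower bound to the right side shows that $F_y(ib)\to\infty$ for every $b>\frac12\beta^{1/2}$.
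\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:clt}]
Taking $t=\tau/\sqrt{v_y}$ in Theorem~\ref{thm:all} gives $M_y(t)\to e^{\tau^2/2}$, which is the central limit theorem.

The law of $X_y$ is log-concave; see \cite{Sh}, or argue as follows. In a finite box, the weight of $\kappa=\sigma/2\pi$ is log-supermodular. Consider the sets $\{\kappa_0=0,\kappa_y=k+1\}$ and $\{\kappa_0=1,\kappa_y=k\}$. The four functions theorem \cite{AD} gives $p_{k+1}p_{k-1}\le p_k^2$, where $p_k=\P(\kappa_y-\kappa_0=k)$. This passes to the limit, and $p_k>0$ by the Gibbs property. For positive log-concave sequences, a central limit theorem with diverging scale implies the uniform local limit theorem \cite[Lemma~2]{Be}. This proves \eqref{eq:lclt}.

For \eqref{eq:ld}, take any sequence $(x,y)$ with $|y|\to\infty$ and $t=x/v_y$ bounded. Let $\P_t$ be the law tilted by $e^{tX_y}$, which is again log-concave. By \eqref{eq:main} and the positivity of $H_\beta$ on $\R$, the Laplace transform of $(X_y-x)/\sqrt{v_y}$ under $\P_t$ tends to $e^{\tau^2/2}$. Hence $\P_t(X_y=x)\sim\sqrt{2\pi/(\beta v_y)}$. Insert this and \eqref{eq:main} into $\P(X_y=x)=M_y(t)e^{-tx}\P_t(X_y=x)$.
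\end{proof}

\section{The spectral density}\label{sec:spectral}

In this section $\beta>0$ is arbitrary. We prove Proposition~\ref{prop:var}.

\subsection{Plane waves in free boxes}\label{sec:waves}

For $p\in(-\pi,\pi]^2$ and $v\in\C^2$, let $g_{p,v}(x,x+e_j)=v_je^{ip\cdot x}$. Define Hermitian matrices $0\le S_n(p)\le I$ by
\[
v^*S_n(p)v=n^{-2}V_{Q_n}(g_{p,v}).
\]
They are continuous in $p$. By the symmetries of the square, $S_n(0)=a_nI$.

Call a finite connected set $P$ a \emph{tile} if its translates by some sublattice partition $\Z^2$. Translation multiplies $g_{p,v}$ by a phase. Apply \eqref{eq:cut} to the translates of $P$ contained in a connected set $D$, and apply \eqref{eq:dom} to the remaining edges. Since $V_D^{1/2}$ is a seminorm,
\begin{equation}\label{eq:tile}
\Big(\frac{V_D(g_{p,v})}{|D|}\Big)^{1/2}\le\Big(\frac{V_P(g_{p,v})}{|P|}\Big)^{1/2}+C|v|\Big(\frac{|\partial P|}{|P|}+\frac{|P||\partial D|}{|D|}\Big)^{1/2}.
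\end{equation}
Taking first $D$ and then $P$ large shows that $S_n(p)$ converges to a matrix $S(p)$, with $S(0)=aI$. It also shows that
\begin{equation}\label{eq:shape}
V_P(g_{p,v})/|P|\to v^*S(p)v\quad\text{along any tiles with }|\partial P|/|P|\to0 .
\end{equation}

Let $p\ne0$ and $d=(e^{ip_1}-1,e^{ip_2}-1)$. If $d^*v=0$, then $g_{p,v}$ is the curl of a bounded plane wave on the faces. Subtracting the curl of the restriction of this wave to the faces of $Q_n$ does not change $X(g_{p,v})$, and leaves a function supported on $O(n)$ edges. By \eqref{eq:dom}, $S(p)v=0$. Therefore
\begin{equation}\label{eq:rankone}
v^*S(p)v=s(p)\frac{|d^*v|^2}{\lambda(p)},\qquad0\le s(p)\le1 .
\end{equation}
The function $s$ is invariant under the lattice symmetries. By \eqref{eq:tile} with $P=Q_n$, we have $s(p)^{1/2}\le\|S_n(p)\|^{1/2}+Cn^{-1/2}$. Letting $p\to0$ and then $n\to\infty$ gives
\begin{equation}\label{eq:usc}
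\limsup_{p\to0}s(p)\le a .
\end{equation}

Each Fourier coefficient of $S_n$ is $n^{-2}$ times a sum of covariances in $Q_n$, over pairs of edges with a fixed displacement. These covariances are bounded by $1$, and they converge to their infinite volume value as the distance to the boundary grows. By dominated convergence, $S$ is the spectral density of $\nabla\varphi$ under $\langle\cdot\rangle$. That is,
\begin{equation}\label{eq:density}
\langle|X(g)|^2\rangle=\int\hat g(p)^*S(p)\hat g(p)\frac{dp}{(2\pi)^2},\qquad
\Var X_y=\int\frac{|1-e^{ip\cdot y}|^2}{\lambda(p)}\,s(p)\frac{dp}{(2\pi)^2}.
\end{equation}

\subsection{Transfer matrices in strips}

The next lemma rests on the classical spectral representation for a self-adjoint transfer matrix.

\begin{lemma}\label{lem:strip}
\begin{itemize}
\item[(a)] $s(q,q)\ge a$ for all $q\ne0$.
\item[(b)] For fixed $p_2$, the quantity $\lambda(p)/s(p)\in(0,\infty]$ is a concave function of $\lambda_1\in(0,4]$.
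\end{itemize}
\end{lemma}

\begin{proof}
In each case we use a tile made of $n$ consecutive layers of $m$ sites.

For (a), take $v=(1,1)$ and $p=(q,q)$. The layers are the sets $\{x_1+x_2=k\}$ in the strip $\{1\le x_1-x_2\le2m\}$, and $n$ is even. Let $Y_k$ be the sum of $\nabla_e\varphi$ over the edges from layer $k$ to layer $k+1$.

For (b), take $v=(1,0)$ and $p=(q,p_2)$. The layers are the columns of the strip $\{1\le x_2\le m\}$. Let $Y_k=\sum_{j=1}^me^{ip_2j}(\varphi_{(k+1,j)}-\varphi_{(k,j)})$.

In both cases $X(g_{p,v})=\sum_ke^{iqk}Y_k$.

The state of a layer is its configuration modulo constants. Let $K$ be the transfer kernel between consecutive states, summed over their relative height. In (b), the weight of the edges within a column is split equally between the two adjacent kernels. In (a), two consecutive layers form a path. We list odd layers in increasing order of $x_1-x_2$ and even layers in decreasing order, so that reversing this path exchanges the two states.

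In both cases $K$ is symmetric, strictly positive and summable. The kernel $K_Y$, obtained by inserting $Y_k$, is antisymmetric and summable. In (b), $K$ is also positive semidefinite, because a periodised Gaussian is a positive definite function.

Normalise the largest eigenvalue of the compact operator $K$ to $1$. By the Perron--Frobenius theorem, $K^j=\Omega\otimes\Omega+O(\gamma^j)$ for a positive unit vector $\Omega$ and some $\gamma<1$. By antisymmetry, $(\Omega,K_Y\Omega)=0$.

Omit the first and the last $Y_k$. By \eqref{eq:dom}, this changes $V_P^{1/2}$ by $O_m(1)$. After summing over the two extreme layers, the ends of the tile are represented by a positive vector in $\ell^2$. Inserting the expansion of $K^j$, we find for $1\le i<k\le n$ that
\[
\langle\overline{Y_i}\,Y_k\rangle_P=-\int r^{k-i-1}\,\nu(dr)+O_m\big(\gamma^{k}+\gamma^{n-i}+\gamma^{i+n-k}\big).
\]
Here $\nu\ge0$ is the spectral measure of $K$ in the vector $K_Y\Omega$. It is supported in $[-\gamma,\gamma]$, and in $[0,\gamma]$ in case (b). Likewise $\langle|Y_k|^2\rangle_P$ equals a constant plus $O_m(\gamma^k+\gamma^{n-k})$. These errors have a bounded sum. So $V_P(g_{p,v})/n$ converges as $n\to\infty$ to a limit $w_m(q)\ge0$. Summing the geometric series gives
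\begin{equation}\label{eq:KL}
w_m(q)=w_m(0)+\int\frac{1+r}{1-r}\,\frac{\lambda_1}{(1-r)^2+r\lambda_1}\,\nu(dr),\qquad\lambda_1=2-2\cos q .
\end{equation}
By \eqref{eq:shape}, $w_m(q)/m\to v^*S(p)v$ as $m\to\infty$.

The integrand in \eqref{eq:KL} is non-negative for $|r|<1$. In case (a) this gives $2s(q,q)=v^*S(q,q)v\ge v^*S(0)v=2a$.

In case (b), \eqref{eq:KL} has the form $w_m/\lambda_1=\int L(\lambda_1)^{-1}\,d\pi(L)$, where $\pi$ is a finite positive measure on positive affine functions $L$. By the Cauchy--Schwarz inequality,
\[
\frac{\lambda_1}{w_m}=\min\Big\{\int c(L)^2L(\lambda_1)\,d\pi:\int c\,d\pi=1\Big\}.
\]
A minimum of affine functions is concave. Finally, $m\lambda_1/w_m\to\lambda(p)/s(p)$ by \eqref{eq:rankone}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:var}]
By \eqref{eq:green} and \eqref{eq:density}, it suffices to show that $s(p)\to a$ as $p\to0$ off the axes. By \eqref{eq:usc} we may assume $a>0$, and only the lower bound is needed.

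Fix $\eps>0$, and take $p$ small with $0<\lambda_1\le\lambda_2$. Keeping $p_2$ fixed, consider the function of the first variable
\[
\Phi(\lambda_1)=\frac{\lambda_1+\lambda_2}{s(p)}-\frac{\lambda_1+\lambda_2}{a}.
\]
By Lemma~\ref{lem:strip}, $\Phi$ is concave and $\Phi(\lambda_2)\le0$. By \eqref{eq:usc}, $\Phi(2\lambda_2)\ge-3\eps\lambda_2/a^2$ when $p$ is small enough. Write $\lambda_2=\theta\lambda_1+(1-\theta)2\lambda_2$ with $\theta\in[\frac12,1]$. Concavity gives $\Phi(\lambda_1)\le3\eps\lambda_2/a^2$. Hence $1/s(p)\le1/a+3\eps/a^2$. The case $\lambda_2\le\lambda_1$ follows by symmetry.
\end{proof}

\section{The real axis}

\begin{proof}[Proof of Proposition~\ref{prop:real}]
The map $g\mapsto X(g)$ extends to $\ell^2$ by continuity, and \eqref{eq:dom} persists by Fatou's lemma. Let $g=\nabla(-\Delta)^{-1}f_y$. By \eqref{eq:rankone} and \eqref{eq:density}, $X(g)$ depends only on the divergence of $g$, so $X(g)=X_y$ almost surely. By the potential kernel estimates, uniformly in $y$,
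\[
\|g\|^2=\frac1\pi\log|y|+O(1),\qquad\|g\|_{\ell^4}+\|\nabla g\|\le C .
\]

Partition $\Z^2$ into translates $B$ of $Q_n$, with $n\ge2$. Let $v_B\in\R^2$ consist of the averages of $g$ over the horizontal and over the vertical edges inside $B$. Choose a finite family of boxes outside which $g$ has norm at most $1$. Let $\bar g=g_{0,v_B}$ on the edges inside each box of this family, and let $\bar g=0$ on all other edges. Jensen's inequality and the Poincar\'e inequality give
\[
\sum_Bn^2|v_B|^2\le\frac n{n-1}\|g\|^2,\qquad\sum_B|v_B|^4\le C,\qquad\|g-\bar g\|^2\le\frac Cn\|g\|^2+C_n .
\]
The term $Cn^{-1}\|g\|^2$ accounts for the edges between boxes.

For all $v\in\R^2$,
\[
\log\langle e^{X(g_{0,v})}\rangle_{Q_n}\le\tfrac12a_nn^2|v|^2+C_n|v|^4 .
\]
For $|v|\le1$ this is Taylor's formula for an even function, and for $|v|\ge1$ it follows from \eqref{eq:dom}. Apply H\"older's inequality with exponents $1+\theta$ and $1+1/\theta$. Use \eqref{eq:cut} for $\bar g$ and \eqref{eq:dom} for $g-\bar g$. This gives
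\[
\log M_y(t)\le\frac{t^2}2\Big((1+\theta)\frac{na_n}{n-1}+\Big(1+\frac1\theta\Big)\frac Cn\Big)\|g\|^2+C_{n,\theta}(t^2+t^4).
\]
Choose $\theta$ small and then $n$ large.
\end{proof}

\section{The imaginary axis}\label{sec:charge}

In this section $\beta$ is large. We prove Proposition~\ref{prop:imag}.

\subsection{The Coulomb gas}

Let $\Lambda$ be a square with free boundary, centred at $0$ and much larger than $|y|$. Let $G$ be the inverse of its Laplacian on functions with zero sum. Let $\mathbf E$ denote expectation for the measure on $\{q\in\Z^\Lambda:\sum_xq_x=0\}$ with weight $e^{-\beta(q,Gq)/2}$. Poisson summation gives
\begin{equation}\label{eq:dual}
\big\langle e^{i\eta\beta^{1/2}X_y}\big\rangle_\Lambda=e^{-\beta\eta^2(f_y,Gf_y)/2}\;\mathbf E\,e^{\beta\eta(q,Gf_y)}.
\end{equation}
Lemma~\ref{lem:ineq}(a), applied to the law of $q$, gives
\begin{equation}\label{eq:cgdom}
\mathbf E\,e^{(q,u)}\le e^{\|\nabla u\|^2/2\beta},\qquad u\in\R^\Lambda .
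\end{equation}

We use the Fr\"ohlich--Spencer expansion \cite{FS} in the form given by Kharash and Peled \cite[Section~2]{KP}, with Fej\'er kernels as the single-site weights. An \emph{ensemble} is a set of non-zero functions $\rho:\Lambda\to\Z$ with pairwise disjoint supports. We write $\diam\rho$ for the graph diameter of the support of $\rho$. Put $w_N(q)=\prod_x(1-|q_x|/N)_+$.

\begin{thmB}[\cite{FS,KP}]
There is $c_1\in(0,1]$ such that the following holds for all sufficiently large $\beta$, uniformly in $\Lambda$ and $N$. There are finitely many ensembles $\mathcal N$, weights $c_{\mathcal N}>0$, a probability measure $\mathsf m$, and, for $\rho\in\mathcal N$, real numbers $\zeta_\rho=\zeta_{\rho,\mathcal N}$ and real random variables $\vartheta_\rho=\vartheta_{\rho,\mathcal N}$, such that for all $u\in\R^\Lambda$,
\[
\sum_{q:\,\sum q_x=0}w_N(q)\,e^{-\beta(q,Gq)/2}e^{i(q,u)}=\sum_{\mathcal N}c_{\mathcal N}\int\prod_{\rho\in\mathcal N}\Big(1+\zeta_\rho\cos\big(\vartheta_\rho+(\rho,u)\big)\Big)\,d\mathsf m .
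\]
Every $\rho$ that appears has zero sum, and $|\zeta_\rho|\le\exp\big(-c_1\beta(\|\rho\|_2^2+\log_2(1+\diam\rho))\big)$.
\end{thmB}

In \cite{KP}, $\mathsf m$ is the law of a Gaussian free field and $\vartheta_\rho$ is a linear functional of it. We do not need this.

\subsection{Charges enclosed by thin annuli}

Set
\[
\ell=\frac{c_1\delta}2,\qquad\mu=\frac{\beta\ell}{2\pi},\qquad R=\lfloor e^{c_1\beta/4}\rfloor .
\]
Let $r_j=r_0e^{j\ell}$, where $r_0\ge1/\ell$ depends only on $\beta$ and is fixed below. We may assume that $|y|$ is large. Let $n$ be maximal with $r_n\le|y|/4$. For $1\le j\le n$, define
\[
\chi_j(x)=0\vee\frac{\log(r_j/|x|)}{\ell}\wedge1,\qquad\chi_{n+j}(x)=-\chi_j(x-y),
\]
and put $\Theta_j=(q,\chi_j)$ for $1\le j\le2n$. The sets $\mathcal A_j=\{x:\chi_j(x)\notin\Z\}$ are disjoint annuli, and
\begin{equation}\label{eq:annuli}
|\mathcal A_j|\,\|\nabla\chi_j\|_\infty^2\le C/\ell .
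\end{equation}

In the continuum, the gradients of the $\chi_j$ are supported on disjoint annuli, and each has energy $2\pi/\ell$. Apply the Cauchy--Schwarz inequality along each edge and compare the resulting Riemann sums with integrals. For $r_0$ large enough, this gives $\|\nabla\sum_jt_j\chi_j\|^2\le(1+\delta)(2\pi/\ell)\sum_jt_j^2$ for all real $t_j$. By \eqref{eq:cgdom},
\begin{equation}\label{eq:gauss}
\mathbf E\exp\Big(\sum_jt_j\Theta_j\Big)\le\exp\Big(\frac{1+\delta}{2\mu}\sum_jt_j^2\Big).
\end{equation}

The next lemma says that the $\Theta_j$ are jointly very close to integers.

\begin{lemma}\label{lem:integer}
For every $J\subset\{1,\dots,2n\}$,
\[
\mathbf E\prod_{j\in J}(1-\cos2\pi\Theta_j)\le(30/R^2)^{|J|}.
\]
\end{lemma}

\begin{proof}
It suffices to prove the bound for the probability measure $\mathbf E_N$ with the extra weight $w_N$, and then let $N\to\infty$. Let $\E$ denote expectation for the probability measure proportional to $c_{\mathcal N}\prod_\rho(1+\zeta_\rho\cos\vartheta_\rho)\,d\mathsf m$. For $j\in J$, let $\gamma_{\rho,j}\in(-\pi,\pi]$ be congruent to $2\pi(\rho,\chi_j)$ modulo $2\pi$. For \emph{integer} vectors $t\in\Z^J$, Theorem~B gives
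\begin{equation}\label{eq:psi}
\mathbf E_N\,e^{2\pi i\,t\cdot\Theta}=\E\,\Psi(t),\qquad
\Psi(t)=\prod_{\rho\in\mathcal N}\frac{1+\zeta_\rho\cos(\vartheta_\rho+t\cdot\gamma_\rho)}{1+\zeta_\rho\cos\vartheta_\rho}.
\end{equation}

Let $J(\rho)=\{j\in J:\gamma_{\rho,j}\ne0\}$. If $j\in J(\rho)$, then the support of $\rho$ meets $\mathcal A_j$. Hence $|J(\rho)|\le\|\rho\|_1$, and each $j$ belongs to $J(\rho)$ for at most $|\mathcal A_j|$ elements $\rho$ of $\mathcal N$. Since $\rho$ has zero sum,
\[
|\gamma_{\rho,j}|\le2\pi\|\rho\|_1(\diam\rho)\|\nabla\chi_j\|_\infty .
\]
Also $2\le\|\rho\|_1\le\|\rho\|_2^2$, so $|\zeta_\rho|\le e^{-c_1\beta\|\rho\|_1}(\diam\rho)^{-2}$ for large $\beta$. Put $\omega_\rho=|\zeta_\rho|\|\rho\|_1\sum_j\gamma_{\rho,j}^2$. Then $\omega_\rho\le1$, and \eqref{eq:annuli} gives
\begin{equation}\label{eq:omega}
\sum_{\rho\in\mathcal N}\omega_\rho R^{2\|\rho\|_1}\le|J|\,\frac C\ell\,\sup_{k\ge2}k^3e^{-c_1\beta k/2}\le\frac{|J|}2 .
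\end{equation}

The second derivative of $\theta\mapsto\log(1+\zeta\cos\theta)$ is at most $2|\zeta|$ in modulus when $|\zeta|\le\frac1{10}$. By Taylor's formula,
\[
\Psi(t)=e^{t\cdot\xi}\prod_\rho e^{E_\rho(t)},\qquad|E_\rho(t)|\le|\zeta_\rho|(t\cdot\gamma_\rho)^2\le\omega_\rho\|t\|_\infty^2 .
\]
Here $\xi\in\R^J$ is a random vector that does not depend on $t$, and $E_\rho(t)$ depends only on $(t_j)_{j\in J(\rho)}$.

First take $t\in\{\pm R\}^J$. The left side of \eqref{eq:psi} is a characteristic function, so $\E\Psi(t)\le1$. By \eqref{eq:omega}, $\E e^{t\cdot\xi}\le e^{|J|}$. Summing over the signs gives
\begin{equation}\label{eq:xi}
\E\,e^{R\|\xi\|_1}\le(2e)^{|J|}.
\end{equation}

Next take $t\in\{0,\pm1\}^J$, and set $c(t)=\prod_jc(t_j)$ with $c(0)=1$ and $c(\pm1)=-\frac12$. The quantity to be bounded equals $\E\sum_tc(t)\Psi(t)$. Expand
\[
\prod_\rho e^{E_\rho(t)}=\sum_{U\subset\mathcal N}\prod_{\rho\in U}\big(e^{E_\rho(t)}-1\big),\qquad|e^{E_\rho(t)}-1|\le2\omega_\rho .
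\]
Fix $U$, and let $J(U)=\bigcup_{\rho\in U}J(\rho)$. For $j\notin J(U)$, the sum over $t_j$ factors out and equals $1-\cosh\xi_j$. Its modulus is at most $R^{-2}e^{R|\xi_j|}$. For $j\in J(U)$, we use $\sum_{t_j}|c(t_j)|e^{t_j\xi_j}\le2e^{R|\xi_j|}$. Therefore, by \eqref{eq:omega},
\[
\Big|\sum_tc(t)\Psi(t)\Big|\le\Big(\frac2{R^2}\Big)^{|J|}e^{R\|\xi\|_1}\sum_U\prod_{\rho\in U}2\omega_\rho R^{2|J(\rho)|}\le\Big(\frac{2e}{R^2}\Big)^{|J|}e^{R\|\xi\|_1}.
\]
Now use \eqref{eq:xi} and $4e^2<30$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:imag}}

By symmetry we may take $b=\eta\beta^{1/2}$ with $0\le\eta\le\frac12-2\delta$. Let $u=\frac\ell{2\pi}\sum_{j\le2n}\chi_j$, a truncated logarithmic potential for $f_y$. Both $(f_y,u)$ and $\|\nabla u\|^2$ equal $\frac1\pi\log|y|+O_\beta(1)$. For $\Lambda$ large, so does $(f_y,Gf_y)$, by \eqref{eq:green}. Hence $u'=Gf_y-u$ satisfies
\[
\|\nabla u'\|^2=(f_y,Gf_y)-2(f_y,u)+\|\nabla u\|^2=O_\beta(1).
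\]

We have $\beta\eta(q,Gf_y)=\eta\mu\sum_j\Theta_j+\beta\eta(q,u')$. Write $[\theta]=\operatorname{dist}(\theta,\Z)$, and set $p=1+\delta$. Add and subtract $\frac\mu p\sum_j[\Theta_j]$, and apply H\"older's inequality with exponents $p$, $2p/\delta$, $2p/\delta$. By \eqref{eq:cgdom}, the factor containing $u'$ is $O_\beta(1)$. So
\begin{equation}\label{eq:holder}
\mathbf E\,e^{\beta\eta(q,Gf_y)}\le C_\beta\,I_1^{1/p}I_2^{\delta/2p},\qquad
I_1=\mathbf E\prod_je^{p\eta\mu\Theta_j-\mu[\Theta_j]},\qquad
I_2=\mathbf E\prod_je^{(2\mu/\delta)[\Theta_j]}.
\end{equation}

To bound $I_1$, note that $\theta\le[\theta]$ if $\theta\le\frac12$, and $\theta\ge1-[\theta]$ if $\theta\ge\frac12$. Since $0\le p\eta\le1$, in both cases
\[
e^{p\eta\mu\theta-\mu[\theta]}\le1+e^{\mu\theta-(1-p\eta)\mu}.
\]
Expand the product over $j$ and apply \eqref{eq:gauss}. Since $p\eta\le\frac12-\frac32\delta$, we get
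\[
I_1\le\Big(1+e^{(1+\delta)\mu/2-(1-p\eta)\mu}\Big)^{2n}\le\big(1+e^{-\mu\delta}\big)^{2n}.
\]
This is where the threshold $\frac12$ enters.

To bound $I_2$, note that $2\mu/\delta=c_1\beta/2\pi\le\log R$ and $1-\cos2\pi\theta\ge8[\theta]^2$. Distinguishing whether $[\theta]\le R^{-1/2}$ or not gives
\[
e^{(2\mu/\delta)[\theta]}\le\exp(R^{-1/2}\log R)+\tfrac18R^{3/2}(1-\cos2\pi\theta).
\]
Expand the product and apply Lemma~\ref{lem:integer}. For large $\beta$, this gives $I_2\le(1+R^{-1/3})^{2n}$.

Finally, $2n\le2\ell^{-1}\log|y|$ and $\mu\delta=c_1\beta^{1/3}/64\pi$. So the right side of \eqref{eq:holder} is at most $C_\beta|y|^{\eps}$, where
\[
\eps=2\ell^{-1}\big(e^{-\mu\delta}+R^{-1/3}\big)\le\exp(-c\beta^{1/3}).
\]
Insert this into \eqref{eq:dual}, use \eqref{eq:green}, and let $\Lambda\uparrow\Z^2$. \qed

\end{document}
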